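\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcounter{itemcounter}
\numberwithin{itemcounter}{section}
\newtheorem{thm}[itemcounter]{Theorem}
\newtheorem{lem}[itemcounter]{Lemma}
\newtheorem{defi}[itemcounter]{Definition}
\newtheorem{prop}[itemcounter]{Proposition}
\newtheorem{cor}[itemcounter]{Corollary}
\newtheorem{que}[itemcounter]{Question}
\newtheorem{rem}[itemcounter]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Frobenius twists, derived equivalences and descent to finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
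\maketitle

\begin{abstract}
We show that Kessar's descent theorem for algebras Morita equivalent to their Frobenius twists has no analogue for derived equivalence. For every prime $p$ we construct symmetric orders of rank $144$ and fixed defect over the Witt vectors of $\bar\FF_p$, each derived equivalent to its own Frobenius twist, which lie in infinitely many derived equivalence classes. For any given finite field, all but finitely many of them have a reduction that is not derived equivalent to any algebra defined over that field.

The obstruction to descent comes from the twisted stable centres of a self-injective algebra, and so applies equally to stable equivalences of Morita type.
\end{abstract}


\section{Introduction}

Fix a prime $p$. Write $k$ for an algebraic closure of $\FF_p$ and $\cO$ for its ring of Witt vectors, with field of fractions $K$ and Frobenius automorphism $\sigma$. Applying $\sigma$ to the structure constants of a finite-dimensional $k$-algebra or an $\cO$-order $A$ produces its Frobenius twist $A^{(\sigma)}$. We are concerned with the following:

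\begin{que}
\label{main:que}
Consider those $A$ of a given dimension, or rank, that are derived equivalent to $A^{(\sigma)}$.
\begin{enumerate}[(a)]
\item Is there a finite field $\FF_q$ such that each of them is derived equivalent to an algebra defined over $\FF_q$?
\item Do they lie in finitely many derived equivalence classes, at least if we restrict to symmetric $k$-algebras, or to symmetric $\cO$-orders of a given defect in semisimple $K$-algebras?
\end{enumerate}
\end{que}

With Morita equivalence in place of derived equivalence both answers are positive, and one may take $q=p$. This is due to Kessar~\cite{ke04} over $k$ and to Eaton, Eisele and Livesey~\cite{eel20} over $\cO$. These results separate Donovan's conjecture, of which proofs have recently been announced in~\cite{oa26a, oa26b}, into a bound on Cartan invariants and a bound on Morita-Frobenius numbers. The latter numbers can exceed one for blocks~\cite{bk07}, and can indeed be arbitrarily large~\cite{el22}.

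The proofs in~\cite{ke04} and~\cite{eel20} apply Lang's theorem to an isomorphism between basic algebras. A derived equivalence class has no such distinguished member. Rickard showed in~\cite{ri13} that the class of a block can contain infinitely many basic algebras. Chen, Pan and Xi~\cite{cpx12} found infinitely many derived equivalent algebras of one dimension, over any field with a non-zero element that is not a root of unity. Neither construction bears on Question~\ref{main:que}: in the first the Cartan invariants are unbounded, and the second is unavailable over $k$.

We show that both parts of the question have a negative answer:

\begin{thm}
\label{main:thm}
There is an absolute constant $c$ with the following property. For every prime $p$ and every positive integer $N$ prime to $p$ there is a basic symmetric $\cO$-order $A_N$ in $M_6(K)^4$, with three simple modules, such that:
\begin{enumerate}[(i)]
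\item every Cartan invariant of $A_N$ is $16$, and its defect is $3$ for $p$ odd and $4$ for $p=2$;
\item $A_N$ is derived equivalent to $A_N^{(\sigma)}$;
\item if $k\otimes_\cO A_N$ is derived equivalent to an algebra defined over $\FF_q$, or merely stably equivalent of Morita type to a self-injective algebra defined over $\FF_q$, then $N\leq (q^c+1)^5$.
\end{enumerate}
\end{thm}

Thus the finiteness theorem for symmetric orders in~\cite[Theorem 3.9]{eel20} cannot be extended to derived equivalence:

\begin{cor}
\label{finite:cor}
There are infinitely many derived equivalence classes of symmetric $\cO$-orders in $M_6(K)^4$ that have the same defect and Cartan matrix and are derived equivalent to their Frobenius twists. Their reductions lie in infinitely many classes even for stable equivalence of Morita type.
\end{cor}

Comparing the theorem with descent for Morita equivalence, we also obtain:

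\begin{cor}
\label{many:cor}
For every $m$ there is a symmetric $\cO$-order $A$ of rank $144$ such that $A,A^{(\sigma)},\ldots,A^{(\sigma^{m-1})}$ are all derived equivalent but no two of them are Morita equivalent.
\end{cor}

\begin{rem}
We know of no place where Question~\ref{main:que} is posed in print, and the formulation is ours. Our orders are not blocks. We also do not decide whether a derived equivalence class over $k$ can contain infinitely many algebras of one dimension; Corollary~\ref{many:cor} gives only arbitrarily large finite families. See Section~\ref{remaining}.
\end{rem}

In Section~\ref{twists} we set up notation and show that graded tilting complexes induce equivalences between twisted tensor products. Section~\ref{obstruction} gives the obstruction to descent. In Section~\ref{family} we construct a two-parameter family of orders, on whose parameters $\operatorname{SL}_2(\ZZ)$ acts by derived equivalences. The obstruction is computed for this family in Section~\ref{proofs}, where the results above are proved. We close in Section~\ref{remaining} with the cases left open.


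\section{Frobenius twists and twisted tensor products}
\label{twists}

All $k$-algebras are finite-dimensional, and an $\cO$-order is an $\cO$-algebra that is free of finite rank as an $\cO$-module. Modules are right modules, maps are composed from right to left, and equivalences are linear over the coefficient ring. For an $\cO$-order $A$ we put $kA=k\otimes_\cO A$ and $KA=K\otimes_\cO A$.

\begin{defi}
Let $q$ be a power of $p$.
\begin{enumerate}[(i)]
\item A $k$-algebra is \textbf{defined over $\FF_q$} if it is isomorphic to $k\otimes_{\FF_q}A_0$ for an $\FF_q$-algebra $A_0$. An $\cO$-order is \textbf{defined over $\FF_q$} if it is isomorphic to $\cO\otimes_{W(\FF_q)}A_0$ for a $W(\FF_q)$-order $A_0$.
\item Let $A$ be a symmetric $\cO$-order with $KA$ split semisimple, and write a symmetrising form as $\sum_i u_i\Tr_i$, where the $\Tr_i$ are the traces on the simple factors of $KA$. The \textbf{defect} of $A$ is the largest of the $p$-adic valuations of the $u_i^{-1}$ (see~\cite[Definition 3.6]{eel20}).
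\end{enumerate}
\end{defi}

We use the following known results.

\begin{thm}[{\cite[Theorem 3.3]{eel20}}]
\label{lang:thm}
An $\cO$-order $A$ with $A\cong A^{(\sigma^n)}$ is defined over $\FF_{p^n}$.
\end{thm}

\begin{thm}[Rickard~\cite{ri89, ri91}]
\label{rickard:thm}
\begin{enumerate}[(i)]
\item An algebra is derived equivalent to the endomorphism algebra of any of its tilting complexes.
\item Derived equivalent $\cO$-orders have derived equivalent reductions.
\item A $k$-algebra derived equivalent to a symmetric $k$-algebra is symmetric, and the two are stably equivalent of Morita type.
\end{enumerate}
\end{thm}

Let $\Lambda$ be an $\cO$-algebra graded by the multiplicative group $\cO^\times$, and write $|u|$ for the degree of a homogeneous element $u$. Let $E$ be an $\cO$-order on which $\cO^\times$ acts by automorphisms $\theta_\lambda$. The twisted tensor product $\Lambda\otimes_\theta E$ (compare~\cite{bo08}) is the $\cO$-module $\Lambda\otimes_\cO E$ with multiplication
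$$(u\otimes w)(u'\otimes w')=uu'\otimes\theta_{|u'|}(w)w'.$$
For an idempotent $e\in\Lambda$ of degree $1$, let $e\Lambda\langle g\rangle$ be the graded module $e\Lambda$ with its generator $e$ placed in degree $g$.

\begin{lem}
\label{tensor:lem}
Let $T$ be a bounded complex whose terms are finite direct sums of modules $e\Lambda\langle g\rangle$ and whose differential preserves degrees. Suppose that $T$ is a tilting complex when the grading is forgotten, and give $\Gamma=\End_{K^b(\Lambda)}(T)$ the induced grading. Then $\Lambda\otimes_\theta E$ is derived equivalent to $\Gamma\otimes_\theta E$.
\end{lem}

\begin{proof}
Put $A=\Lambda\otimes_\theta E$. Let $P$ and $Q$ be finite direct sums of modules $e\Lambda\langle g\rangle$. Then $P\otimes_\cO E\cong P\otimes_\Lambda A$ is a projective $A$-module, with
$$(v\otimes w)(u\otimes w')=vu\otimes\theta_{|u|}(w)w'.$$
Given a homogeneous map $f:P\to Q$ and $w\in E$, define
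$$f\otimes w:\ P\otimes E\to Q\otimes E,\qquad v\otimes w'\mapsto f(v)\otimes\theta_{|v|}(w)w'.$$
This is $A$-linear. Evaluating on the generators of $P$ shows that we obtain an isomorphism $\Hom_\Lambda(P,Q)\otimes E\cong\Hom_A(P\otimes E,Q\otimes E)$. Moreover
$$(f\otimes w)(f'\otimes w')=ff'\otimes\theta_{|f'|}(w)w'.$$
The differential of $T$ has degree $1\in\cO^\times$, so the complex of homomorphisms from $T\otimes E$ to itself is that of $T$, tensored with the free $\cO$-module $E$. Its cohomology is therefore concentrated in degree zero, where it is the algebra $\Gamma\otimes_\theta E$. Since $T$ generates the perfect complexes over $\Lambda$, the complex $T\otimes E\cong T\otimes_\Lambda A$ generates those over $A$. Now apply Theorem~\ref{rickard:thm}(i).
\end{proof}


\section{An obstruction to descent}
\label{obstruction}

Throughout this section $A$ is a self-injective $k$-algebra. We regard $\Aut(A)$ and $\Out(A)$ as (reduced) linear algebraic groups, and write $\Out^0(A)$ for the identity component of the latter. For $\varphi\in\Aut(A)$, let $A_\varphi$ be the bimodule $A$ with its left action twisted by $\varphi$.

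\begin{defi}
For $\varphi\in\Aut(A)$ let $d_A(\varphi)$ be the dimension of the space of bimodule homomorphisms $A\to A_\varphi$, modulo those that factor through a projective bimodule.
\end{defi}

This number depends only on the conjugacy class of $\varphi$ in $\Out(A)$. Our use of it is modelled on the use of twisted Hochschild homology for irregular varieties in~\cite{lo14}.

\begin{lem}
\label{formula:lem}
Suppose that $A$ is symmetric, and let $(v_i)$ and $(v_i^*)$ be dual bases for a symmetrising form. Then $d_A(\varphi)=\dim Z_\varphi-\dim H_\varphi$, where
$$Z_\varphi=\{w\in A:\ \varphi(u)w=wu \text{ for all } u\in A\},\qquad
H_\varphi=\Big\{\sum_i\varphi(v_i)wv_i^*:\ w\in A\Big\}.$$
\end{lem}

\begin{proof}
Evaluation at $1$ identifies the bimodule homomorphisms $A\to A_\varphi$ with $Z_\varphi$. The map $1\mapsto\sum_iv_i\otimes v_i^*$ embeds the bimodule $A$ in $A\otimes_kA$. Projective bimodules are injective, so a homomorphism from $A$ factors through a projective bimodule if and only if it extends along this embedding. The homomorphisms $A\otimes_kA\to A_\varphi$ are the maps $v\otimes v'\mapsto\varphi(v)wv'$ for $w\in A$.
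\end{proof}

The next result is due to Rouquier. For derived equivalences the invariance of $\Out^0$ was also proved by Huisgen-Zimmermann and Saor\'{\i}n~\cite{hs01}.

\begin{thm}[{\cite[Th\'eor\`eme 4.15]{ro11}}]
\label{rouquier:thm}
Let $A$ and $B$ be self-injective $k$-algebras and let $L$ be an $A$-$B$-bimodule inducing a stable equivalence of Morita type. There is an isomorphism of algebraic groups $\rho:\Out^0(A)\to\Out^0(B)$ such that $A_\varphi\otimes_AL$ and $L\otimes_BB_{\rho(\varphi)}$ are stably isomorphic bimodules for all $\varphi\in\Out^0(A)$.
\end{thm}

\begin{prop}
\label{obstruction:prop}
Let $S$ be a maximal torus of $\Out^0(A)$ and let $j$ be an integer. Suppose that
$$Y=\{\varphi\in S:\ d_A(\varphi)\geq j\}$$
is closed and has at most $c$ irreducible components, one of which is a coset $C$ of a subtorus $S_0$. If $A$ is stably equivalent of Morita type to a self-injective algebra defined over $\FF_q$, then the order of $C$ in $S/S_0$ is at most $(q^c+1)^r$, where $r=\dim S/S_0$.
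\end{prop}

\begin{proof}
Let $B=k\otimes_{\FF_q}B_0$ be the algebra in question. Take $L$ and $\rho$ as in Theorem~\ref{rouquier:thm}, and let $L'$ be a stable inverse of $L$. The functor $L'\otimes_A-\otimes_AL$ is an equivalence between the stable categories of bimodules that are projective on each side. It sends $A$ to $B$ and $A_\varphi$ to $B_{\rho(\varphi)}$. Hence $d_B\circ\rho=d_A$.

The algebra $B_0$ gives an $\FF_q$-structure on $\Out^0(B)$. Its Frobenius endomorphism $F$ is conjugation by the semilinear automorphism $\lambda\otimes b\mapsto\lambda^q\otimes b$ of $B$, so $d_B\circ F=d_B$. By Lang's theorem $\Out^0(B)$ has an $F$-stable maximal torus. Maximal tori are conjugate and $d_B$ is a class function, so after composing $\rho$ with an inner automorphism we may take this torus to be $\rho(S)$.

In this way $S$ acquires an $\FF_q$-structure whose Frobenius endomorphism $F$ preserves $Y$. As $F$ is a homeomorphism, it permutes the irreducible components of $Y$. Thus $F^m(C)=C$ for some $1\leq m\leq c$. Then $S_0=CC^{-1}$ is also $F^m$-stable, so $S/S_0$ is a torus over $\FF_{q^m}$ and $C$ is one of its rational points. A torus of dimension $r$ over $\FF_{q^m}$ has $\det(q^m-w)$ rational points for some $w\in\operatorname{GL}_r(\ZZ)$ of finite order, and this is at most $(q^m+1)^r$.
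\end{proof}


\section{A family of symmetric orders}
\label{family}

Our orders are twisted tensor products. The first factor supplies the derived equivalences, and the second makes the twisting visible to the function $d_A$. We write $E_{ij}$ for matrix units, and $\Tr_1,\Tr_2$ for the traces on the two factors of a product of two matrix algebras.

Let $\Lambda$ be the quotient of the path algebra over $\cO$ of the quiver with vertices $i\in\ZZ/3\ZZ$ and arrows $a_i,b_i:i\to i+1$ by the relations
\begin{equation}
\label{relations}
b_{i+1}a_i=0,\qquad a_{i+1}b_i=0,\qquad a_{i+2}a_{i+1}a_i+b_{i+2}b_{i+1}b_i=pe_i.
\end{equation}
Here $a_i,b_i\in e_{i+1}\Lambda e_i$. With $a=\sum a_i$ and $b=\sum b_i$ we have $a^4=pa$ and $b^3=p-a^3$, so $\Lambda$ is spanned by the eighteen elements
$$e_i,\quad ae_i,\quad a^2e_i,\quad a^3e_i,\quad be_i,\quad b^2e_i.$$
Put $\pi=E_{21}+E_{32}+pE_{13}$. The assignments $e_i\mapsto(E_{ii},E_{ii})$, $a\mapsto(\pi,0)$ and $b\mapsto(0,\pi)$ respect \eqref{relations} and send these elements to a basis of $M_3(K)^2$. We may therefore regard $\Lambda$ as an order in $M_3(K)^2$.

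The form $t_\Lambda=p^{-1}(\Tr_1-\Tr_2)$ takes the value $1$ on each $a^3e_i$ and vanishes on the other basis elements. Modulo $p$ it pairs $a^je_i$ and $b^je_i$ with the complementary paths of length $3-j$, so it is a symmetrising form. The reduction $k\Lambda$ is the Brauer graph algebra of the graph with two vertices and three edges embedded in a torus.

For $s,t\in\cO^\times$ put $g_1=s$, $g_2=t$ and $g_3=(st)^{-1}$. Let $\Lambda(s,t)$ denote $\Lambda$ with the grading $|a_i|=g_i$ and $|b_i|=|e_i|=1$.

Next let $h=\diag(1,-1)$, and let $E$ be the $\cO$-subalgebra of $M_2(K)^2$ generated by
$$x=(ph,-ph),\qquad y=(pE_{12},pE_{12}),\qquad z=(E_{21},E_{21}).$$
These elements satisfy
$$x^2=p^2,\quad y^2=z^2=0,\quad xy=-yx,\quad xz=-zx,\quad yz+zy=p.$$
The eight monomials $x^iy^jz^l$ with $i,j,l\in\{0,1\}$ form a basis of $E$, and $kE$ is the exterior algebra on $x,y,z$. The trace form $t_E=(2p^2)^{-1}(\Tr_1-\Tr_2)$ is the coefficient of $xyz$, so it is a symmetrising form for $E$.

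For $\lambda\in\cO^\times$ let $\theta_\lambda$ be conjugation by $w_\lambda=(\diag(\lambda,1),\diag(\lambda,1))$. It fixes $x$, multiplies $y$ by $\lambda$ and multiplies $z$ by $\lambda^{-1}$.

\begin{defi}
For $s,t\in\cO^\times$ let $A(s,t)=\Lambda(s,t)\otimes_\theta E$.
\end{defi}

Explicitly, $A(s,t)$ is generated by $\Lambda$ and $E$. The element $x$ commutes with $\Lambda$, the elements $y$ and $z$ commute with the $e_i$ and $b_i$, and
$$ya_i=g_ia_iy,\qquad za_i=g_i^{-1}a_iz.$$
In particular $A(s,t)^{(\sigma)}\cong A(\sigma(s),\sigma(t))$.

\begin{lem}
\label{basic:lem}
The order $A(s,t)$ is basic and symmetric, and $KA(s,t)\cong M_6(K)^4$. It has three simple modules and all its Cartan invariants are $16$. Its defect is the $p$-adic valuation of $2p^3$.
\end{lem}

\begin{proof}
The reduction is graded by length in the generators $a_i,b_i,x,y,z$, with $k^3$ in length zero. Each $e_jA(s,t)e_i=e_j\Lambda e_i\otimes E$ has rank $16$. This gives the statements on simple modules and Cartan invariants, and shows that $A(s,t)$ is basic.

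The map $u\otimes w\mapsto u\otimes w_{|u|}w$ is an algebra isomorphism from the ordinary tensor product $K\Lambda\otimes_KKE\cong M_6(K)^4$ to $KA(s,t)$. It preserves the form $t_\Lambda\otimes t_E$, because $t_\Lambda$ vanishes outside degree $1$. So this form is a trace on $KA(s,t)$, with coefficients $\pm(2p^3)^{-1}$ on the four simple factors. On $A(s,t)$ it is given by
$$(u\otimes w,\ u'\otimes w')\mapsto t_\Lambda(uu')\,t_E(\theta_{|u'|}(w)w').$$
This pairing is perfect, since those defined by $t_\Lambda$ and $t_E$ are perfect.
\end{proof}

The tilting complex in the next proof is an instance of Kauer's move on Brauer graphs~\cite{ka98}; see~\cite{oz22} for the relation with surfaces. We give the calculation in full because we need to know its effect on the grading.

\begin{prop}
\label{mutation:prop}
The order $A(s,t)$ is derived equivalent to $A(s,s^{-1}t)$ and to $A(st,t)$.
\end{prop}

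\begin{proof}
Put $P_i=e_i\Lambda$ and regard $a_i$ and $b_i$ as maps $P_i\to P_{i+1}$. Let $X$ be the complex
$$P_1\langle g_1\rangle\xrightarrow{\ \delta=\binom{a_1}{b_1}\ }P_2\oplus P_2\langle g_1\rangle$$
in cohomological degrees $-1$ and $0$, and let $T=P_2\oplus X\oplus P_3$. The differential $\delta$ preserves the grading. Every map from $P_1$ to $P_2$ or $P_3$ factors through $\delta$, so $\Hom(T,T[1])=0$. By the last relation in \eqref{relations} the map $\delta$ is injective, so $\Hom(T,T[-1])=0$. The summands of $T$ generate $P_1$, and hence $T$ is a tilting complex.

Define morphisms in the homotopy category as follows:
$$\begin{array}{lll}
a_1'=\binom{0}{1},\quad & b_1'=\binom{1}{0} & :\ P_2\to X,\\[4pt]
a_2'=(0,a_2),\quad & b_2'=(b_2,0) & :\ X\to P_3,\\[4pt]
a_3'=a_1a_3,\quad & b_3'=b_1b_3 & :\ P_3\to P_2.
\end{array}$$
The $b_i'$ have degree $1$, while $a_1',a_2',a_3'$ have degrees $g_1$, $g_1^{-1}g_2$ and $g_2^{-1}$ respectively.

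We check that these morphisms satisfy \eqref{relations}. The products $b_1'a_3'=\delta a_3$ and $a_1'b_3'=\delta b_3$ are null-homotopic, and the other four mixed products are zero. The cubic relation is immediate at $P_2$ and at $P_3$. At $X$ its left-hand side is zero on $P_1$ and is $\diag(b^3,a^3)$ on $P_2\oplus P_2$. Let $\eta=(a_3a_2,b_3b_2):P_2\oplus P_2\to P_1$. Then $\eta\delta=p$ and $\delta\eta=\diag(a^3,b^3)$, so $\eta$ is a homotopy between this left-hand side and $p\cdot\mathrm{id}_X$. We obtain a homomorphism of graded algebras
$$\psi:\ \Lambda(s,s^{-1}t)\to\End_{K^b(\Lambda)}(T).$$

We claim that $\psi$ is surjective. Its image contains $a_2=a_2'a_1'$ and $b_2=b_2'b_1'$, and hence all maps among $P_2$ and $P_3$. For $j=2,3$, a morphism $P_j\to X$ is a combination of such maps followed by $a_1'$ or $b_1'$.

A morphism $X\to P_j$ is a pair $(f,f')$ of maps $P_2\to P_j$ with $fa_1+f'b_1=0$. The two summands lie in different factors of $M_3(K)^2$, so both vanish. It follows that $f$ factors through $b_2$ and $f'$ factors through $a_2$. Thus $(f,f')$ is in the image of $\psi$.

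Finally, an endomorphism of $X$ acts on $P_1$ as $\lambda+\mu a^3$ for some $\lambda,\mu\in\cO$. Subtract $\lambda\cdot\mathrm{id}_X$ and the null-homotopic map defined by $(\mu a_3a_2,0)$. The result is zero on $P_1$, so it factors as $X\to P_2\oplus P_2\to X$ and lies in the image. This proves the claim.

Over $K$ each of the three summands of $T$ becomes isomorphic to the sum of the two simple $K\Lambda$-modules. So the target of $\psi$ has rank $18$. Its source is free of rank $18$, and therefore $\psi$ is an isomorphism. By Lemma~\ref{tensor:lem}, $A(s,t)$ is derived equivalent to $A(s,s^{-1}t)$.

In terms of the triple $(g_1,g_2,g_3)$, this equivalence passes to $(g_1,g_1^{-1}g_2,g_2^{-1})$. Rotating the quiver permutes the triple cyclically without changing the isomorphism type of the order. Applying the equivalence to $(g_2,g_3,g_1)$ and rotating back gives the triple $(g_3^{-1},g_2,g_2^{-1}g_3)$, whose order is $A(st,t)$.
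\end{proof}

\begin{cor}
\label{twist:cor}
If $\zeta\in\cO$ is a root of unity of order prime to $p$, then $A(\zeta,1)$ is derived equivalent to its Frobenius twist.
\end{cor}

\begin{proof}
The twist is $A(\zeta^p,1)$. By Proposition~\ref{mutation:prop} we may multiply either parameter by any power of the other. Since $\zeta$ and $\zeta^p$ are powers of each other, we may pass through the pairs
$$(\zeta,1),\quad(\zeta,\zeta^p),\quad(1,\zeta^p),\quad(\zeta^p,\zeta^p),\quad(\zeta^p,1).\qedhere$$
\end{proof}


\section{Fields of definition in the derived equivalence class}
\label{proofs}

In this section $\bar A=kA(s,t)$, and we write $g_1,g_2,g_3$ also for the images of these elements in $k^\times$.

Let $\tilde S$ be the group of automorphisms of $\bar A$ that fix the $e_i$ and act by
$$a_i\mapsto\alpha_ia_i,\quad b_i\mapsto\beta_ib_i,\quad x\mapsto\xi x,\quad y\mapsto\upsilon y,\quad z\mapsto\omega z,$$
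where the scalars are non-zero and $\alpha_1\alpha_2\alpha_3=\beta_1\beta_2\beta_3$. This is a torus of dimension $8$. Let $\tilde S_0$ be the three-dimensional subtorus defined by
$$\alpha_i=\beta_i,\qquad\beta_1\beta_2\beta_3=1,\qquad\xi=\omega=1.$$
Write $S$ and $S_0$ for the images of $\tilde S$ and $\tilde S_0$ in $\Out^0(\bar A)$.

\begin{lem}
\label{torus:lem}
The group $S$ is a maximal torus of $\Out^0(\bar A)$. The kernel of $\tilde S\to S$ is connected and contained in $\tilde S_0$.
\end{lem}

\begin{proof}
The grading by length comes from a cocharacter of $\tilde S$. So the weight space of the trivial character is $k^3=\bigoplus_ike_i$, and the length one part of $\bar A$ is the sum of the distinct weight spaces $ka_i$, $kb_i$, $k^3x$, $k^3y$ and $k^3z$.

Let $\varphi$ lie in a torus of $\Aut(\bar A)$ containing $\tilde S$. That torus preserves these weight spaces and, being connected, fixes the $e_i$. Hence $\varphi$ rescales each of $a_i$, $b_i$, $e_ix$, $e_iy$ and $e_iz$. Since $xb_i=b_ix\neq0$, the scalar attached to $e_ix$ does not depend on $i$, and similarly for $y$ and $z$. The relation $a^3e_i=-b^3e_i\neq0$ gives $\alpha_1\alpha_2\alpha_3=\beta_1\beta_2\beta_3$. Thus $\varphi\in\tilde S$, so $\tilde S$ is a maximal torus of $\Aut(\bar A)$. Its image $S$ is then a maximal torus of $\Out^0(\bar A)$.

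Every inner automorphism acts on $\rad\bar A/\rad^2\bar A$ as conjugation by a unit of $k^3$, and $\tilde S$ acts faithfully on this space. So the kernel consists of the conjugations by units of $k^3$. These form the subtorus of $\tilde S_0$ on which $\upsilon=1$.
\end{proof}

For an integer $j$ put $\tilde Y_j=\{\varphi\in\tilde S:\ d_{\bar A}(\varphi)\geq j\}$. Let $\tilde C$ be the coset of $\tilde S_0$ defined by
\begin{equation}
\label{coset}
\alpha_i=g_i\beta_i\quad(i\in\ZZ/3\ZZ),\qquad\beta_1\beta_2\beta_3=1,\qquad\xi=\omega=-1.
\end{equation}

\begin{lem}
\label{component:lem}
\begin{enumerate}[(i)]
\item Each $\tilde Y_j$ is closed, and its number of irreducible components is at most a constant $c$ independent of $p$, $s$, $t$ and $j$.
\item For some $j$ the coset $\tilde C$ is an irreducible component of $\tilde Y_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use Lemma~\ref{formula:lem} with the monomial basis of $\bar A$. The structure constants of $\bar A$ and the dual basis are obtained by specialisation from $R=\ZZ[s^{\pm1},t^{\pm1}]$, where $s$ and $t$ are now indeterminates. So $Z_\varphi$ is the kernel of a matrix $M_1$ and $H_\varphi$ is the image of a matrix $M_2$, whose entries are fixed Laurent polynomials over $R$ in the coordinates of $\varphi$.

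The set $\tilde Y_j$ is the union, over $0\leq r\leq144$, of the sets on which $M_1$ has rank at most $144-j-r$ and $M_2$ has rank at most $r$. Hence it is a geometric fibre of a fixed closed subscheme of a split torus over $R$. The number of irreducible components of such fibres is bounded by~\cite[9.7.9]{ega}. Only the values $0\leq j\leq144$ need be considered.

(ii) As $\tilde S$ is abelian, it preserves $Z_\varphi$ for every $\varphi\in\tilde S$. So $Z_\varphi$ is the direct sum of its intersections with the weight spaces of $\bar A$. The dimension of each intersection is an upper semicontinuous function of $\varphi$, and $\dim H_\varphi$ is lower semicontinuous. Therefore
$$d_{\bar A}(\varphi)=\dim(Z_\varphi\cap k^3y)+d'(\varphi)$$
with $d'$ upper semicontinuous on $\tilde S$.

We compute the first term. Let $w=\sum_ic_ie_iy$ with $c_i\in k$. The equation $\varphi(u)w=wu$ holds automatically for $u=e_i$ and $u=y$. For $u=a_i$, $b_i$, $x$ and $z$ it reads, respectively,
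$$\alpha_ic_i=g_ic_{i+1},\qquad\beta_ic_i=c_{i+1},\qquad(\xi+1)xw=0,\qquad(\omega+1)zw=0.$$
If $w\neq0$, then the second equation makes all the $c_i$ non-zero, and $xw$ and $zw$ are non-zero. Hence $Z_\varphi\cap k^3y$ has dimension one if $\varphi$ satisfies \eqref{coset}, and is zero otherwise.

Let $j'$ be the least value of $d'$ on $\tilde C$, and put $j=j'+1$. Then $\tilde C\subseteq\tilde Y_j$. The set $U=\{\varphi\in\tilde S:\ d'(\varphi)\leq j'\}$ is open and meets $\tilde C$. Outside $\tilde C$ we have $d_{\bar A}=d'$, so $\tilde Y_j\cap U=\tilde C\cap U$. Since $\tilde C$ is closed and irreducible, it is a component of $\tilde Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $\zeta\in\cO$ be a root of unity of order $N$, and put $A_N=A(\zeta,1)$. Lemma~\ref{basic:lem} gives the stated properties of $A_N$ and part (i), and Corollary~\ref{twist:cor} gives (ii).

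For (iii), by Theorem~\ref{rickard:thm}(iii) it is enough to treat the case of a stable equivalence of Morita type. Take $c$ and $j$ as in Lemma~\ref{component:lem}, and let $Y$ and $C$ be the images of $\tilde Y_j$ and $\tilde C$ in $S$. The set $\tilde Y_j$ is the full preimage of $Y$, and $\tilde S\to S$ has connected kernel by Lemma~\ref{torus:lem}. So $Y$ is closed and has at most $c$ irreducible components, one of which is the coset $C$ of $S_0$.

Again by Lemma~\ref{torus:lem}, the map $\tilde S/\tilde S_0\to S/S_0$ is bijective, so $S/S_0$ has dimension $5$. The character $\alpha_1\beta_1^{-1}$ is trivial on $\tilde S_0$. On $\tilde C$ its value is the image of $\zeta$ in $k^\times$, which has order $N$. Hence the order of $C$ in $S/S_0$ is divisible by $N$, and Proposition~\ref{obstruction:prop} gives $N\leq(q^c+1)^5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite:cor}]
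Each $kA_M$ is defined over some finite field. By Theorem~\ref{main:thm}(iii), only finitely many of the algebras $kA_N$ are stably equivalent of Morita type to it. So the $kA_N$ lie in infinitely many classes. By Theorem~\ref{rickard:thm}(ii) and (iii), the $A_N$ lie in infinitely many derived equivalence classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{many:cor}]
Take $A=A_N$ with $N>(p^{mc}+1)^5$. Twisting preserves derived equivalence, so all the Frobenius twists of $A$ are derived equivalent to $A$. Suppose that two of the first $m$ are Morita equivalent. As they are basic, we get $A\cong A^{(\sigma^n)}$ for some $1\leq n<m$. By Theorem~\ref{lang:thm} the order $A$, and hence $kA$, is defined over $\FF_{p^n}$. This contradicts Theorem~\ref{main:thm}(iii).
\end{proof}


\section{Blocks and infinite families}
\label{remaining}

The orders $A_N$ differ from blocks in two ways. Their Cartan matrices are singular. Their outer automorphism groups are also infinite, since the grading of $\Lambda$ gives a torus of automorphisms of $A_N$, whereas the Picard group of a block over $\cO$ is finite by~\cite{ei22}. We do not know the answer to Question~\ref{main:que} for symmetric orders with non-singular Cartan matrix and finite Picard group. Nor do we know whether a block that is derived equivalent to its Frobenius twist must be derived equivalent to an order defined over $\FF_p$.

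The equivalences of Proposition~\ref{mutation:prop} do not change the subgroup of $\cO^\times$ generated by $s$ and $t$. Starting from $A_N$ they therefore reach only finitely many orders. An infinite family of derived equivalent basic $k$-algebras of one dimension would need unbounded fields of definition, as a finite field carries only finitely many algebras of each dimension. Whether such a family exists is the case of the problem treated in~\cite{cpx12} that their hypothesis on the field excludes, and our construction does not settle it.


\end{document}
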